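\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\def\zA{\mathbb{A}}
\def\zB{\mathbb{B}}
\def\zC{\mathbb{C}}
\def\zD{\mathbb{D}}
\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\let\vf=\varphi
\def\Walk{\textnormal{\textsc{Walk}}}
\def\Enum{\textnormal{\textsc{Enum}}}

\title{Enumerating Homomorphisms by Interleaving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulatov, Dalmau, Grohe, and Marx proved that the homomorphisms from a
relational structure $\zA$ to a relational structure $\zB$ can be enumerated
with polynomial delay and in polynomial space if a bounded width sequence of
endomorphisms of $\zA$ is given. We give a shorter proof of this theorem. The
original algorithm steers its search away from dead ends and from solutions
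that are produced elsewhere. Ours runs a plain depth-first search and discards
what it does not need. A single inequality shows that the solutions supplied by
the next structure in the sequence are numerous enough to fill the resulting
gaps.
\end{abstract}

\section{Introduction}

An instance of a constraint satisfaction problem (CSP) can be written as a pair
of relational structures $\zA,\zB$, whose solutions are the homomorphisms from
$\zA$ to $\zB$~\cite{FV}. In the \emph{enumeration problem} we ask for a list of
all solutions. The list may be exponentially long, so the usual goal is
\emph{polynomial delay}~\cite{JYP}: the wait for each new solution should be
polynomial in the size of the instance.

For structures of bounded arity, and assuming
$\mathrm{FPT}\ne\mathrm{W}[1]$, the restrictions on $\zA$ that make the
decision problem tractable are those that bound the tree width of its
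core~\cite{Grohe}. Bulatov, Dalmau, Grohe, and Marx~\cite{BDGM} observed that
this condition is too weak for enumeration, and they found a stronger one that
suffices. Suppose that we are given surjective homomorphisms
$\zA=\zA_0\to\zA_1\to\dots\to\zA_n$ between nested induced substructures, and
that the last structure and the layers removed along the way have bounded tree
width. Their main theorem states that the solutions can then be enumerated with
polynomial delay and in polynomial space. They deduce that no sequence needs to
be supplied if $\zA$ can be reduced to bounded tree width by retractions that
each move a bounded number of elements.

The natural algorithm builds solutions one layer at a time, starting from
$\zA_n$. The difficulty is that a homomorphism from $\zA_{i+1}$ to $\zB$ need
not extend to $\zA_i$, so the search can meet exponentially many dead ends in a
row. Composing such a homomorphism with the map $\zA_i\to\zA_{i+1}$ does give a
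homomorphism from $\zA_i$, but the search will also find that one elsewhere.
Homomorphisms obtained by composition are called \emph{reducible}, and the
others \emph{elementary}. The proof in~\cite[Section~4]{BDGM} designs a search
that meets only elementary homomorphisms. To do so it must decide whether a
partial map has an \emph{elementary} extension. This requires going through the
ways in which reducibility can fail, and, for relations of large arity, a bound
on the number of ``bad prefixes'' of a relation. The solutions are then
classified by an index and arranged by a parent relation that may skip levels.

We show that none of these devices is needed. We let the plain search for
homomorphisms from $\zA_i$ run, and discard everything it finds except the
elementary ones. The number of discarded maps is at most $n+1$ times the number
of reducible homomorphisms, and the latter can be enumerated by recursion. It is
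therefore enough to output one reducible homomorphism for every $n+2$ discarded
maps. This proves the theorem in full (Theorem~\ref{the:main}), with no bound on
the arity and in polynomial space. The only result we quote is the standard
decision algorithm for bounded tree width.

The layerwise extension test and the distinction between reducible and
elementary homomorphisms come from~\cite{BDGM}, as does the idea that easy
solutions buy time for hard ones. Interleaving is also a known technique. Our
schedule is closest to the method of Durand and Strozecki~\cite{DS} for the
union of two sets, in which a duplicate from one enumerator is replaced by the
next output of the other; see also Deep, Hu, and Koutris~\cite{DHK}. Carmeli and
Segoufin~\cite{CS} use chains of endomorphic images to obtain linear delay for
fixed conjunctive queries, in a model that does not restrict memory. There are
also general tools for smoothing an enumeration. The Cheater's Lemma of Carmeli
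and Kr\"oll~\cite{CK} stores the solutions, which here would take exponential
space. Capelli and Strozecki~\cite{CapS} turn amortized delay into worst-case
delay in polynomial space by running several copies of an enumerator. We use
neither tool. Our contribution is the observation that
inequality~\eqref{eq:count} below lets a fixed schedule replace the search for
elementary extensions.

Section~\ref{sec:sequence} contains the proof of the main theorem. For
completeness, Section~\ref{sec:retractions} derives the result on retractions
from it; we claim no novelty for that derivation.

\section{Preliminaries}

\paragraph{Structures and homomorphisms.}
A \emph{structure} $\zA$ has a finite universe $A$ and a relation $R^\zA$ on $A$
for each symbol $R$ of a finite vocabulary. The vocabulary is part of the input,
and relations are given as lists of tuples. The substructure induced by
$X\subseteq A$ is denoted by $\zA[X]$. A map $h\colon A\to B$ is a
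\emph{homomorphism} from $\zA$ to $\zB$ if $\ba\in R^\zA$ implies
$h(\ba)\in R^\zB$ for every $R$. It is an \emph{endomorphism} if $\zB=\zA$.

\paragraph{Tree width.}
In the \emph{Gaifman graph} $G(\zA)$, two distinct elements of $A$ are adjacent
if they occur together in a tuple of some relation. The tree width of $\zA$ is
that of $G(\zA)$. Passing to a subgraph does not increase tree width. The
following classical fact is proved by dynamic programming over a tree
decomposition, which can be computed by the algorithm of~\cite{Bod}.

\begin{fact}[\cite{Freuder,KV}]\label{fact:tw}
For every fixed $k$, one can decide in polynomial time, given a structure $\zC$
of tree width at most $k$ and a structure $\zD$ over the same vocabulary,
whether there is a homomorphism from $\zC$ to $\zD$.
\end{fact}

\paragraph{Sequences of endomorphisms.}
Following~\cite{BDGM}, a \emph{sequence of width $k$ endomorphisms} of $\zA$
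consists of sets $A=A_0\supsetneq A_1\supsetneq\dots\supsetneq A_n\neq\emptyset$
and maps $\vf_1,\dots,\vf_n$ such that, with $\zA_i=\zA[A_i]$,
\begin{enumerate}
\item[(1)] $\vf_{i+1}$ is a homomorphism from $\zA_i$ to $\zA_{i+1}$ with
  $\vf_{i+1}(A_i)=A_{i+1}$, for $0\le i<n$;
\item[(2)] $G(\zA)[A_i\setminus A_{i+1}]$ has tree width at most $k$, for
  $0\le i<n$;
\item[(3)] $\zA_n$ has tree width at most $k$.
\end{enumerate}
In particular $n<|A|$. The map $\vf_{i+1}$ is not required to fix $A_{i+1}$.

\paragraph{Enumeration.}
An algorithm \emph{enumerates} a set if it outputs each member exactly once and
outputs nothing else. Its \emph{delay} is the longest time between two
consecutive events, where the events are its start, its outputs, and its
halting. An enumerator used as a subroutine is suspended after each output and
keeps its state. A \emph{request} resumes it until it produces the next output
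or halts.

\section{Sequences of bounded width endomorphisms}\label{sec:sequence}

Fix $k$, and let the input consist of $\zA$, $\zB$, and a sequence of width $k$
endomorphisms of $\zA$. Let $H_i$ be the set of homomorphisms from $\zA_i$ to
$\zB$; our goal is to enumerate $H_0$. Put $A_{n+1}=\emptyset$, and let
$H_{n+1}$ consist of the empty map. All polynomial bounds below are in the size
of the input and do not depend on the indices $i$ and $j$.

Consecutive sets $H_i$ and $H_{i+1}$ are related in two ways. First, every
member of $H_i$ restricts to a member of $H_{i+1}$. Second, for $i<n$ the map
$g\mapsto g\circ\vf_{i+1}$ sends $H_{i+1}$ into $H_i$, and it is injective
because $\vf_{i+1}$ is surjective. Hence
\begin{equation}\label{eq:mono}
|H_n|\le|H_{n-1}|\le\dots\le|H_0|.
\end{equation}
The $|H_{i+1}|$ maps of the form $g\circ\vf_{i+1}$ with $g\in H_{i+1}$ are the
\emph{reducible} members of $H_i$, and the remaining members are
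\emph{elementary}. We can test in polynomial time whether a given $h\in H_i$ is
reducible: check that the rule $g(\vf_{i+1}(x))=h(x)$ defines a map $g$, and
that this map is a homomorphism.

The next two lemmas describe the plain search. They are routine and do not
involve the maps $\vf_i$.

\begin{lemma}\label{lem:ext}
Given $0\le j\le n$ and $g\in H_{j+1}$, the members of $H_j$ that extend $g$ can
be enumerated with polynomial delay and in polynomial space.
\end{lemma}

\begin{proof}
Let $A_{j+1}\subseteq X\subseteq A_j$. We first show how to test in polynomial
time whether a map $f\colon X\to B$ extends to a member of $H_j$. Consider each
symbol $R$ and each tuple $\ba\in R^{\zA_j}$. If all entries of $\ba$ lie in
$X$, check that $f(\ba)\in R^\zB$. Otherwise, keep the tuples $\bb\in R^\zB$
with $b_s=f(a_s)$ at every position $s$ where $a_s\in X$, and delete these
positions from $\ba$ and from the kept tuples. With a new relation symbol for
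each pair $(R,\ba)$, the shortened tuples form a structure $\zC$ on
$A_j\setminus X$ and a structure $\zD$ on $B$. The map $f$ extends if and only
if all checks succeed and there is a homomorphism from $\zC$ to $\zD$. The graph
$G(\zC)$ is a subgraph of the graph in~(2) if $j<n$, and of $G(\zA_n)$ if $j=n$.
So Fact~\ref{fact:tw} applies.

Now start from $g$ and assign the elements of $A_j\setminus A_{j+1}$ in a fixed
order by backtracking, entering only those partial maps that pass the test.
Every partial map entered leads to an output. Thus there are $O(|A||B|)$ tests
between consecutive events, and only the current branch is stored.
\end{proof}

\begin{lemma}\label{lem:walk}
There is an algorithm $\Walk(i)$ that, for $0\le i\le n$, enumerates
$H_i\cup H_{i+1}\cup\dots\cup H_n$ with polynomial delay and in polynomial
space.
\end{lemma}

\begin{proof}
Together with the empty map as root, these maps form a tree in which the parent
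of $h\in H_j$ is its restriction to $A_{j+1}$. Traverse this tree depth-first,
listing children by Lemma~\ref{lem:ext}, and output each node other than the
root when it is first reached. At any time at most $n+1$ copies of the
enumerator of Lemma~\ref{lem:ext} are in use, and each receives at most one
request between consecutive events.
\end{proof}

The algorithm $\Enum(i)$ of Figure~\ref{fig:enum} obtains the reducible members
of $H_i$ by recursion and the elementary members from $\Walk(i)$. It alternates
between the two sources.

\begin{figure}[ht]
\hrule\medskip
\emph{Input:} $\zA$, $\zB$, a sequence of width $k$ endomorphisms of $\zA$, and
an index $0\le i\le n$\\
\emph{Output:} the members of $H_i$
\begin{tabbing}
\emph{Step 3.2}\quad\=\qquad\=\qquad\=\kill
\emph{Step 1}\>\textbf{if} $i=n$ \textbf{then output} all maps produced by
  $\Walk(n)$ and \textbf{halt}\\
\emph{Step 2}\>create a suspended copy $W$ of $\Walk(i)$\\
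\emph{Step 3}\>\textbf{for each} $g$ produced by $\Enum(i+1)$ \textbf{do}\\
\emph{Step 3.1}\>\>\textbf{output} $g\circ\vf_{i+1}$\\
\emph{Step 3.2}\>\>request maps from $W$ \textbf{until} $W$ has halted or $n+2$
  more maps are discarded:\\
\>\>\>\textbf{output} those that are elementary members of $H_i$,
  \textbf{discard} the others
\end{tabbing}
\hrule
\caption{Algorithm $\Enum(i)$}\label{fig:enum}
\end{figure}

\begin{theorem}[\cite{BDGM}]\label{the:main}
Let $k$ be fixed. Given structures $\zA$ and $\zB$ together with a sequence of
width $k$ endomorphisms of $\zA$, the homomorphisms from $\zA$ to $\zB$ can be
enumerated with polynomial delay and in polynomial space.
\end{theorem}

\begin{proof}
We run $\Enum(0)$. Call one execution of Steps 3.1 and 3.2 a \emph{round}.

\smallskip
\emph{Correctness.} We show by downward induction that $\Enum(i)$ enumerates
$H_i$. For $i=n$ this is Lemma~\ref{lem:walk}, so let $i<n$. If $H_{i+1}$ is
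empty, then so is $H_i$, by restriction, and nothing is output. Assume that
$H_{i+1}$ is nonempty.

By induction there are $|H_{i+1}|$ rounds, and Step~3.1 outputs every reducible
member of $H_i$ exactly once. Step~3.2 outputs every elementary member exactly
once, provided that $W$ reaches its end. The maps that can be discarded are the
reducible members of $H_i$ and the members of $H_{i+1},\dots,H_n$.
By~\eqref{eq:mono}, their number is
\begin{equation}\label{eq:count}
|H_{i+1}|+\sum_{j=i+1}^{n}|H_j|\;\le\;(n+1)\,|H_{i+1}|.
\end{equation}
If $W$ had not halted by the end of the last round, then $(n+2)\,|H_{i+1}|$ maps
would have been discarded, contradicting~\eqref{eq:count}. So $W$ does reach its
end.

\smallskip
\emph{Delay.} Let $D_i$ be the delay of $\Enum(i)$. Let $p$ be a polynomial
bound on the time needed for one request to a copy of $\Walk$, including the
handling of the answer, and also on the time needed for Steps~2 and~3.1. Then
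$D_n\le p$. For $i<n$, every request to $\Enum(i+1)$ is followed at once by an
output or by halting. Hence between consecutive events of $\Enum(i)$ there are
at most $n+2$ requests to $W$ and at most one request to $\Enum(i+1)$. This
gives $D_i\le D_{i+1}+(n+3)p$, and so $D_0\le(n+1)(n+3)p$.

\smallskip
\emph{Space.} Each of the $n+1$ levels of the recursion keeps one copy of
$\Walk$, a counter bounded by $n+2$, and a constant number of maps.
\end{proof}

Tree width was used only in Lemma~\ref{lem:ext}. The same proof therefore works
with (2) and~(3) replaced by any condition that gives the conclusion of that
lemma.

\section{Sequences of small retractions}\label{sec:retractions}

A \emph{$k$-retraction} of $\zA$ is an endomorphism $r$ that satisfies
$r\circ r=r$ and moves at most $k$ elements. \emph{Applying} it means passing to
$\zA[r(A)]$, which removes exactly the moved elements. A structure is a
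\emph{$k$-core} if it has no $k$-retraction other than the identity. It is a
$k$-core \emph{of} $\zA$ if, in addition, it can be reached from $\zA$ by
applying $k$-retractions repeatedly.

\begin{lemma}[\cite{BDGM}]\label{lem:cores}
Any two $k$-cores $\zC,\zC'$ of a structure $\zA$ are isomorphic.
\end{lemma}

\begin{proof}
Say that $\zC$ is a \emph{retract} of $\zD$ if there are homomorphisms
$\alpha\colon\zC\to\zD$ and $\beta\colon\zD\to\zC$ with
$\beta\circ\alpha=\mathrm{id}$. Composing the retractions that lead to $\zC$
shows that $\zC$ is a retract of $\zA$.

Suppose that $\zC$ is a retract of $\zD$ via $\alpha,\beta$, and let $r$ be a
$k$-retraction of $\zD$. The endomorphism $f=\beta\circ r\circ\alpha$ of $\zC$
moves $x$ only if $r$ moves $\alpha(x)$. Since $\alpha$ is injective, $f$ moves
at most $k$ elements. As $C$ is finite, some power $f^m$ with $m\ge1$ is
idempotent. This power is a $k$-retraction of the $k$-core $\zC$, and so it is
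the identity. Thus $r\circ\alpha$ and the restriction of $f^{m-1}\circ\beta$ to
$r(D)$ show that $\zC$ is a retract of $\zD[r(D)]$.

By induction along the retractions that lead to $\zC'$, the structure $\zC$ is a
retract of $\zC'$, and by symmetry $\zC'$ is a retract of $\zC$. Finite
structures with injective homomorphisms in both directions are isomorphic.
\end{proof}

\begin{theorem}[\cite{BDGM}]\label{the:retractions}
Let $k\ge1$ be fixed. Given a structure $\zA$ whose $k$-core has tree width at
most $k$, and a structure $\zB$, the homomorphisms from $\zA$ to $\zB$ can be
enumerated with polynomial delay and in polynomial space.
\end{theorem}

\begin{proof}
At most $|A|^{2k}$ maps move at most $k$ elements, so a $k$-retraction other
than the identity can be found in polynomial time if there is one. Apply such
retractions as long as possible. This ends after fewer than $|A|$ steps in a
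$k$-core of $\zA$, which has tree width at most $k$ by Lemma~\ref{lem:cores}.
Every step removes at most $k$ elements. The retractions therefore form a
sequence of width $k$ endomorphisms, and Theorem~\ref{the:main} applies.
\end{proof}

\end{document}
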